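\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\N{{\mathbb N}} \def\Q{{\mathbb Q}} \def\e{\varepsilon}
\def\cE{{\mathcal E}} \def\cW{{\mathcal W}} \def\cK{{\mathcal K}}
\def\alg{\mathrm{alg}} \def\trans{\mathrm{trans}}
\def\vol{\operatorname{vol}} \def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Algebraic points on Noetherian varieties via volume estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Noetherian function is a polynomial in the coordinates and in a
  solution of a polynomial system of first order differential
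  equations. Binyamini proved an effective Pila--Wilkie theorem for
  sets cut out by such functions. We give a short proof in two steps.
  The zero divisor of a Noetherian function on an algebraic variety
  has explicitly bounded volume, and a volume bound alone produces the
  auxiliary polynomials needed for counting. No Weierstrass
  preparation and no $C^r$ or cellular parametrization is used. In our
  estimates the complexity of the semialgebraic pieces is independent
  of the size of the differential system, and the height of the
  exponential tower is independent of the degree of the points counted.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Noetherian functions and their parameters}\label{sec:setup}

We use the terminology of \cite{B19}. A \emph{Noetherian chain} on a
bounded domain $\Omega\subset\R^n$ is a tuple
$\phi=(\phi_1,\ldots,\phi_\ell)$ of real functions, analytic near
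$\bar\Omega$, with
\begin{equation}\label{eq:chain}
  \partial\phi_i/\partial x_j=P_{i,j}(x,\phi),
  \qquad 1\le i\le\ell,\quad 1\le j\le n,
\end{equation}
for polynomials $P_{i,j}$ of degree at most $\alpha$. Its \emph{size}
is the least $S\ge2$ that bounds the moduli of the coefficients of the
$P_{i,j}$, and of the functions $x_j,\phi_i$ on $\Omega$. A
\emph{Noetherian function of degree $\beta$} is a function
$P(x,\phi)$, where $P$ is a polynomial of degree $\beta$ with
arbitrary real coefficients. A \emph{semi-Noetherian set} is a finite
union of subsets of $\Omega$, each given by finitely many equalities
and inequalities between Noetherian functions. Its \emph{complexity}
is the number of these relations plus their largest degree. The same
convention applies to semialgebraic sets.

All implied constants below depend only on $n,\ell,\alpha$ and on the
degree $k$ of the points being counted, and they can be computed from
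the proofs. For $x\ge2$ we write
\[
  T_j(x):=\exp^{\circ j}(x^{O(1)}),
\]
with a possibly different constant at each occurrence. Thus
$T_i(T_j(x))=T_{i+j}(x)$.

One more parameter records how often $\Omega$ comes back close to
itself. Let $\phi_a$ be the sum of the Taylor series of $\phi$ at
$a\in\Omega$. Fix $\rho:=S^{-c}$, where $c=O(1)$ is any constant large
enough for Lemma~\ref{lem:local} below. If $B\subset\R^n$ is a ball of
radius $\rho$, then all $\phi_a$ with $a\in\Omega\cap B$ are defined
on $B$. The \emph{number of sheets} $\nu$ is the maximum, over $B$, of
the number of distinct functions among them. It is finite, since
finitely many balls on which $\phi$ is analytic cover $\bar\Omega$. We
have $\nu=1$ if $\Omega$ is convex, or if $\phi$ extends analytically
to the $2\rho$-neighborhood of $\Omega$.

\subsection{Main statement}

For a set $X$, let $X(k,H)$ consist of the points of $X$ whose
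coordinates are algebraic of degree at most $k$ and absolute
multiplicative height at most $H$. Put $X(\Q,H):=X(1,H)$. Let $X^\alg$
be the union of the connected positive-dimensional semialgebraic
subsets of $X$, and let $X^\trans:=X\setminus X^\alg$.

\begin{Thm}\label{thm:main}
  Let $X\subset\Omega$ be semi-Noetherian of complexity at most
  $\beta$, where $\beta\ge2$, and let $0<\e\le1$. Then for all $H\in\N$,
  \[
    \#X^\trans(\Q,H)\le NH^\e,\qquad
    N=\nu S^{O(1)}T_{4n}(\beta\e^{1-n}).
  \]
\end{Thm}

For $Z\subset\R^n$, let $X(Z)$ be the set of points of $Z$ at which
the germ of $Z$ lies in $X$. The general form of the theorem is the
following.

\begin{Thm}\label{thm:main-k}
  Let $X,\beta,\e$ be as above and let $k\in\N$. There are constants
  \[
    d=T_{4n}(\beta\e^{1-n}),\qquad N=\nu S^{O(1)}d
  \]
  such that for all $H\in\N$ we have
  $X(k,H)\subset\bigcup_\eta X(Z_\eta)$, for some collection of at most
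  $NH^\e$ smooth connected semialgebraic sets $Z_\eta$ of complexity
  at most $d$.
\end{Thm}

Each $Z_\eta$ is either a point or satisfies $X(Z_\eta)\subset X^\alg$.
Theorem~\ref{thm:main} therefore follows from the case $k=1$.

These are Theorems~1 and~2 of \cite{B19}. The constants there are
$S^{\exp^{\circ4j}(O(x^2))}$ with $x=\beta\e^{1-n}$, where $j=n$ and
$j=n(k+1)$ respectively. Ours are no larger, because
$T_{4n}(x)\le2^{\exp^{\circ4n}(O(x^2))}$. The factor $\nu$ does not
appear in \cite{B19}. That paper works with a single-valued
continuation of $\phi$ to an $S^{-O(1)}$-neighborhood of $\Omega$
\cite[\S2.5]{B19}, which is the case $\nu=1$. For an arbitrary domain
such a continuation need not exist, and Example~\ref{ex:spiral} shows
that both theorems then fail if the factor is omitted.

\subsection{Earlier work}

Without effective constants, the theorems are cases of the counting
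theorems of Pila and Wilkie \cite{PW} and Pila \cite{Pila}. The
effective proof in \cite{B19} covers analytic sets by Weierstrass
polydiscs, which it builds from Bernstein indices of analytic
resultants. It draws on the interpolation and covering theorems of
\cite{BN1,BN2}, on the quantitative form \cite{BNY} of Grigoriev's
theorem on slopes of differential operators \cite{Yak}, and on the
theorem of Novikov and Yakovenko on polynomial vector fields
\cite{NY}. Points of degree $k$ are treated by passing to a variety of
dimension $n(k+1)$.

Binyamini later counted points on leaves of foliations over number
fields \cite{B22}. There, Weierstrass polydiscs are derived from
volume bounds, and volume bounds from slicing. The estimates depend on
heights of the equations and on the distance to the locus of improper
intersection, so they do not imply Theorem~\ref{thm:main-k}. His
theory of log-Noetherian functions \cite{B24} gives effective counting
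for a much larger class of sets, with primitive recursive constants.
It proceeds through a cellular parametrization theorem and effective
o-minimality, and it also uses \cite{NY}.

The proof below does not invoke a result from any of these papers. Beyond
textbook material, it uses Bloch's theorem and three general facts,
stated where needed: Lelong's inequalities, a bound for the arithmetic
degree of an ideal, and stratification of real algebraic sets.

\subsection{Sketch of the proof}

\subsubsection{The induction}
We keep the induction of \cite{B19}. Suppose that the points to be
counted lie on an algebraic variety $W$ of dimension $m+1$. Near each
of them, either $W\cap\R^n$ lies in $X$, or the point belongs to an
$m$-dimensional complex analytic set $Y$ cut out on $W$ by a single
Noetherian function. It suffices to enclose the points of the second
kind, within a ball of radius about $H^{-\e/n}$, in a hypersurface of
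bounded degree that does not contain $W$.

\subsubsection{From volume to hypersurfaces}
As in \cite{B22} we measure $Y$ by its volume $V$, but we use the
volume directly. Differentiating a Gram determinant with respect to a
Gaussian weight shows that any space of functions of dimension
$\gg V\kappa^m$ has an element whose $L^2$-norm on $Y$ drops by a
factor $r^\kappa$ on passing to the ball of radius $r$. The derivative
formula and the Bergman kernel estimate involved are standard in
complex geometry; see for instance \cite{BB}. The pigeonhole principle
then gives the hypersurface, for points of degree $k$ as easily as for
rational ones. This use of the pigeonhole principle follows Wilkie
\cite{Wilkie}; see also \cite{Hab,B22}.

\subsubsection{Bounding the volume}
Slicing reduces the volume bound to counting zeros of a Noetherian
function on an algebraic curve, which we do by the argument principle.
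Following \cite{B19}, we describe the curve over a well-chosen circle
by linear differential equations with bounded coefficients. We obtain
these bounds from Bloch's theorem, in place of \cite{BNY}. The
variation of argument is then controlled by the Novikov--Yakovenko
theorem, of which we include a short proof.

\subsection{Contents of this paper}

Section~\ref{sec:local} normalizes the chain on small complex
polydiscs. Section~\ref{sec:interp} constructs auxiliary polynomials
on general analytic sets. Section~\ref{sec:volume} proves the volume
bound, and Section~\ref{sec:points} carries out the induction.

\section{Local branches of a Noetherian chain}\label{sec:local}

On $\C^n$ we write $|z|$ for the Euclidean norm and $|z|_\infty$ for
the maximum norm. Put $B_r:=\{|z|<r\}$ and $\Delta:=\{|z|_\infty<4\}$.
A \emph{normalized chain} is a holomorphic solution $\psi$ on $\Delta$
of a system~\eqref{eq:chain}, such that $|\psi_i|\le2$ and the
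coefficients of the system have modulus at most $1$.

\begin{Lem}\label{lem:local}
  Let $\rho=S^{-c}$ with $c=O(1)$ sufficiently large. For every
  $a\in\Omega$, the series $\psi(z):=\phi_a(a+\rho z)/S$ converges on
  $\Delta$ to a normalized chain.
\end{Lem}
\begin{proof}
  Differentiating a polynomial in $(x,\phi)$ by~\eqref{eq:chain}
  raises its degree by at most $\alpha$. It multiplies the sum of the
  moduli of its coefficients by at most $O(S)$ times the degree. Hence
  the derivatives of $\phi$ of order $j\ge1$ at $a$ are bounded by
  $j!\,S^{O(j)}$, and the part of degree $j$ of $\psi$ is bounded by
  $(\rho S^{O(1)})^j$ on $\Delta$. The equations for $\psi$ have right
  hand sides $\rho S^{-1}P_{i,j}(a+\rho z,S\psi)$, with coefficients
  at most $\rho S^{O(1)}$. Now take $c$ large.
\end{proof}

This change of variables preserves the degrees of Noetherian functions
and of algebraic varieties. The next example, which is not used in the
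proof, shows that the branches $\phi_a$ need not fit together.

\begin{Ex}\label{ex:spiral}
  Let $K\in\N$ and let $\Omega\subset\R^2$ be a thin tube around the
  spiral $(1+\frac\theta{2\pi K})(\cos\theta,\sin\theta)$,
  $0\le\theta\le2\pi K$. Extend $\theta$ to $\bar\Omega$ as a branch
  of the polar angle. Then $\phi_1=1/(x_1^2+x_2^2)$ and
  $\phi_2=\theta/(2\pi K)$ form a chain with $\alpha=3$ and $S\le3$.
  The set $\{x_2=0,\ x_1=1+\phi_2\}$ consists of the $K+1$ points
  $(1+j/K,0)$, $0\le j\le K$, all of height at most $2K$. So for
  $\e<1$ the constant $N$ cannot depend only on
  $n,\ell,\alpha,S,\beta,\e$.
\end{Ex}

\section{Interpolation on analytic sets of bounded volume}
\label{sec:interp}

In this section $Y$ is a closed analytic subset of $B_1$ of pure
dimension $m\ge1$, with $2m$-dimensional volume at most $V$, where
$V\ge1$. Integrals are taken with respect to this volume, and
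$\|f\|_r^2:=\int_{Y\cap B_r}|f|^2$.

\begin{Fact}[Lelong's inequalities; see {\cite[Ch.~III]{Dem}, \cite{Skoda}}]
  \label{fact:lelong}
  For $0<s\le1$ we have $\vol(Y\cap B_s)\le Vs^{2m}$. If $p\in Y$ and
  $f$ is holomorphic on a ball $p+B_s\subset B_1$, then
  \begin{equation}\label{eq:mean}
    |f(p)|^2\le\frac{m!}{\pi^ms^{2m}}\int_{Y\cap(p+B_s)}|f|^2.
  \end{equation}
\end{Fact}

\subsection{Functions that decay towards the center}

\begin{Lem}\label{lem:decay}
  There is a constant $c_0=c_0(m)\ge1$ with the following property.
  Let $\kappa\ge1$, let $r\le1$ be a power of $1/4$, and let $\cE$ be
  a space of bounded holomorphic functions on $B_1$ of finite
  dimension $M\ge c_0V\kappa^m$. Then $\|f\|_r\le r^\kappa\|f\|_1$ for
  some nonzero $f\in\cE$.
\end{Lem}
\begin{proof}
  We may assume that $\|\cdot\|_r$ is a norm on $\cE$. Fix a basis of
  $\cE$ and let $G(s)$ be its Gram determinant for $\|\cdot\|_s$. We
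  claim that
  \begin{equation}\label{eq:gram}
    G(s/4)\le16^{-\kappa M}G(s)\qquad\text{for }4r\le s\le1.
  \end{equation}
  Iterating gives $G(r)\le r^{2\kappa M}G(1)$. So the least eigenvalue
  of $\|\cdot\|_r^2$ relative to $\|\cdot\|_1^2$ is at most
  $r^{2\kappa}$, as required.

  The set $s^{-1}(Y\cap B_s)$ again has volume at most $V$, so it is
  enough to prove~\eqref{eq:gram} for $s=1$. For
  $0\le t\le t_0:=48\kappa$, let $g(t)$ be the Gram determinant of our
  basis for the Hermitian form $\int_Y|f|^2e^{-t|z|^2}$. Take an
  orthonormal basis $f_1,\ldots,f_M$ for this form and put
  $K_t(z):=\sum_i|f_i(z)|^2e^{-t|z|^2}$. Then
  \begin{equation}\label{eq:trace}
    \int_YK_t=M,\qquad (\log g)'(t)=-\int_Y|z|^2K_t,
  \end{equation}
  the second identity being Jacobi's formula in the basis $f_i$.

  By the Cauchy--Schwarz inequality, $K_t(p)$ is the maximum of
  $|f(p)|^2e^{-t|p|^2}$ over unit vectors $f$ for this form. The
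  holomorphic function
  $\tilde f(z):=f(z)e^{-t(z-p)\cdot\bar p-t|p|^2/2}$ satisfies
  \[
    |\tilde f(z)|^2=|f(z)|^2e^{-t|z|^2}e^{t|z-p|^2}.
  \]
  For $p\in Y\cap B_{1/2}$, apply~\eqref{eq:mean} to $\tilde f$ with
  radius $t_0^{-1/2}<1/2$. This gives
  $K_t(p)\le e\,m!\,(t_0/\pi)^m$. With $c_0:=2e\,m!\,(48/\pi)^m$, it
  follows that at most $M/2$ of the mass of $K_t$ lies in $B_{1/2}$.
  Hence $(\log g)'\le-M/8$ by~\eqref{eq:trace}, and
  $g(t_0)\le e^{-6\kappa M}G(1)$. On $B_{1/4}$ we have
  $1\le e^{3\kappa}e^{-t_0|z|^2}$. Therefore
  \[
    G(1/4)\le e^{3\kappa M}g(t_0)\le e^{-3\kappa M}G(1),
  \]
  and~\eqref{eq:gram} follows because $e^3>16$.
\end{proof}

\subsection{The auxiliary polynomial}

\begin{Prop}\label{prop:aux}
  Let $H\ge2$ and $0<\e\le1$. Let $f=(f_0,\ldots,f_m)$ be holomorphic
  on $B_1$ with $|f_j|\le H$. There is a nonzero
  $P\in\Z[X_0,\ldots,X_m]$ of degree $O(V\e^{-m})$ such that
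  $P(f(z))=0$ whenever
  \[
    z\in Y,\qquad |z|<H^{-\e}/8,\qquad f(z)\in\C^{m+1}(k,H).
  \]
\end{Prop}
\begin{proof}
  Let $\lambda\ge n+3$ be a constant, to be fixed at the end. The
  constants $c_1,c_2,c_3=O(1)$ below do not depend on it. Put
  \[
    D:=\lceil4c_0\lambda^{m+1}V\e^{-m}\rceil,\qquad
    M:=D^{m+1},\qquad \kappa:=\lambda D/\e,
  \]
  and let $r$ be the power of $1/4$ in $(H^{-\e}/4,H^{-\e}]$. Then
  $r^\kappa\le H^{-\lambda D}$. Consider the $M$-dimensional space of
  complex polynomials of degree less than $D$ in each variable. Write
  $|P|$ for the Euclidean norm of the coefficients and $\|P\|_s$ for
  $\|P(f)\|_s$. Since $V\le D$, we have $\|P\|_1\le H^{c_1D}|P|$.

  Diagonalize $\|\cdot\|_r^2$ relative to $|\cdot|^2$. Let $\cE$ be
  the span of the eigenvectors with
  $\|P\|_r>H^{(c_1-\lambda)D}|P|$, and let $\Pi$ be the orthogonal
  projection onto $\cE$. Every nonzero $P\in\cE$ has
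  $\|P\|_r>r^\kappa\|P\|_1$, so Lemma~\ref{lem:decay} gives
  \[
    \dim\cE<c_0V\kappa^m\le M/(4\lambda).
  \]

  More than $H^{DM}$ of our polynomials have integer coefficients in
  $[0,H^D]$. Their projections lie in the ball of radius $\sqrt MH^D$
  in $\cE$. This ball is covered by at most
  \[
    (3\sqrt MH^DH^{\lambda D})^{2\dim\cE}\le H^{4\lambda D\dim\cE}\le H^{DM}
  \]
  balls of radius $H^{-\lambda D}$. Subtracting two polynomials that
  project to the same ball, we get $P\ne0$ with integer coefficients
  bounded by $H^D$ and with $|\Pi P|\le2H^{-\lambda D}$. Thus
  \[
    \|P\|_r\le\|\Pi P\|_r+\|P-\Pi P\|_r
    \le H^{(c_1-\lambda)D}(2+\sqrt MH^D).
  \]

  Let $z$ be as in the statement. Applying~\eqref{eq:mean} with radius
  $r/2>1/(8H)$ gives $|P(f(z))|\le H^{(c_2-\lambda)D}$. On the other
  hand, $P(f(z))$ is algebraic of degree at most $k^{m+1}$ and height
  at most $MH^{(m+2)D}$. By Liouville's inequality \cite[\S1.5]{BG}, it
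  is either zero or at least $H^{-c_3D}$ in modulus. It remains to
  take $\lambda>c_2+c_3$.
\end{proof}

\section{Volumes of Noetherian hypersurfaces in algebraic varieties}
\label{sec:volume}

\subsection{Main statement}

In this section $\delta\ge2$, and $F=P(z,\psi)$, where $\psi$ is a
normalized chain and $P$ is any polynomial of degree at most $\delta$.
For an irreducible algebraic variety $W\subset\C^n$ of dimension
$m+1\ge1$, put
\[
  W_F:=\{p\in W\cap\Delta: F(p)=0,\ F\not\equiv0
  \text{ on the germ of $W$ at $p$}\}.
\]
Let $W'$ be the union of the irreducible analytic components of
$W\cap\Delta$ on which $F\not\equiv0$. By the identity principle,
$W_F=W'\cap\{F=0\}$. So $W_F$ is empty or is a closed analytic subset
of $\Delta$ of pure dimension $m$.

\begin{Thm}\label{thm:volume}
  If $\deg W\le\delta$, then $\vol(W_F\cap B_1)\le T_4(\delta)$. For
  $m=0$, volume means the number of points.
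\end{Thm}

\subsection{Linear equations for algebraic functions}

The next lemma replaces the slope estimate of \cite{B19}. Its proof
combines two classical tools: the Frobenius factorization of a
differential operator, which is used for counting zeros in \cite{IY},
and the bounded valency of algebraic functions, as exploited in \cite{RY}.

\begin{Lem}\label{lem:ode}
  There is $E=T_1(\delta)$ with the following property. Let $y(t)$ be
  an algebraic function given by an irreducible equation $Q(t,y)=0$ of
  degree at most $\delta$. Then there is a set $\Sigma\subset\C$ of at
  most $E$ points such that, whenever $\dist(t_0,\Sigma)\ge Eh>0$,
  every branch $u(\tau)=y(t_0+h\tau)$ satisfies:
  \begin{enumerate}
  \item $u$ is holomorphic and $|u(\tau)|\le2|u(0)|$ for $|\tau|\le2$;
  \item $qu^{(s)}=\sum_{j<s}b_ju^{(j)}$ for some $1\le s\le\delta$ and
    some polynomials $q,b_j$ in $\tau$ of degree at most $E$, with
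    $q$, $1/q$ and $b_j$ bounded by $2^E$ for $|\tau|\le1$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  Assume $y\not\equiv0$. The splitting field $\cK$ of $Q$ over $\C(t)$
  is the function field of a compact Riemann surface $\Gamma$. Choose
  roots $y_1,\ldots,y_s\in\cK$ forming a basis of the $\C$-span of all
  the roots. Define
  \[
    L_0:=1,\qquad g_i:=L_{i-1}y_i,\qquad
    L_i:=(\partial_t-g_i'/g_i)L_{i-1}.
  \]
  By induction, $g_i\ne0$ and $L_i$ is the unique monic operator of
  order $i$ whose kernel is the span of $y_1,\ldots,y_i$. In
  particular $L_s$ is Galois invariant, so its coefficients lie in
  $\C(t)$.

  For $f\in\cK$, let $\deg f$ be its number of poles on $\Gamma$,
  counted with multiplicity. The functions $t$ and $y_i$ have degree
  at most $\delta!$, and degree is subadditive under the field
  operations. A nonconstant $f$ satisfies an irreducible equation
  $R(t,f)=0$ of degree at most $\deg f$ in $t$ and at most $\deg t$ in
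  $f$. So $f'=-R_t/R_f$ has degree at most $4\deg t\deg f$. The $g_i$
  and the coefficients of $L_s$ arise from the $y_i$ by $O(\delta^2)$
  field operations and differentiations. Their degrees are therefore
  at most $b:=(4\,\delta!)^{O(\delta^2)}=T_1(\delta)$.

  Let $\Sigma$ consist of the zeros of the resultant
  $\operatorname{Res}_y(Q,Q_y)$ and the finite values of $t$ at the
  zeros and poles of the $g_i$. Put $E:=100\delta^2b$, so that
  $\#\Sigma\le E$. A disc that misses $\Sigma$, with center $t_1$ and
  radius $r$, lifts to $\Gamma$, and $\log g_i$ is holomorphic on each
  lift. If $g_i$ is nonconstant, it takes each value at most $b$
  times. So the image of $\log g_i$ contains no disc of radius greater
  than $\pi b$. By Bloch's theorem \cite{Ahl}, this image contains a
  disc of radius $\frac r4|g_i'/g_i|(t_1)$. Hence, on every branch,
  \begin{equation}\label{eq:logder}
    |g_i'/g_i|\le4\pi b/\dist(t,\Sigma).
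  \end{equation}

  Now let $t=t_0+h\tau$. The Galois group permutes the roots
  transitively, so $u$ is given by $y_1=g_1$ on some lift of the disc
  $|\tau|<E$. By~\eqref{eq:logder}, the functions
  $\lambda_i:=hg_i'/g_i$ on that lift are bounded by $1/4$ for
  $|\tau|\le s+2$. Since $\partial_\tau u=\lambda_1u$, this proves (1).

  Next, $h^iL_i=(\partial_\tau-\lambda_i)\cdots(\partial_\tau-\lambda_1)$.
  By induction and Cauchy's estimate, the coefficients of this
  operator are bounded by $3^i$ for $|\tau|\le s+2-i$. So $u$ is
  killed by a monic operator of order $s$ whose coefficients are
  rational of degree at most $b$ and are bounded by $3^s$ for
  $|\tau|\le2$. The product of their denominators can be written as
  $q=\prod(1-\tau/\tau_j)$, with at most $sb$ factors and
  $|\tau_j|>2$. Then $|q|^{\pm1}\le2^{sb}$ for $|\tau|\le1$.
  Multiplying the operator by $q$ gives (2).
\end{proof}

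\subsection{Variation of argument along polynomial ODEs}

The following lemma is a form of the theorem of Novikov and Yakovenko
\cite{NY}, and the proof by ascending chains of ideals is theirs. We
shorten it by homogenizing and by using the following general bound on
arithmetic degrees.

\begin{Fact}[{\cite[Proposition~3.6, Theorem~3.7]{BM}}]\label{fact:bm}
  Let $I$ be an ideal of $R=\C[X_1,\ldots,X_M]$ generated by forms of
  degree at most $d$, and let $\mathfrak p$ be a prime of $R$. Every
  $R_{\mathfrak p}$-submodule of $(R/I)_{\mathfrak p}$ of finite length
  has length at most $(2d)^{2^{O(M)}}$.
\end{Fact}

\begin{Lem}\label{lem:ny}
  Let $N,D,A\ge2$. Let $y:[0,1]\to\C^N$ solve a polynomial system
  $y'=v(y)$ of degree at most $D$, and suppose that the coefficients
  of $v$ and the coordinates of $y$ are bounded by $A$. Then for every
  polynomial $P$ of degree at most $D$,
  \[
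    \int_{\{P(y)\ne0\}}|d\arg P(y)|\le A^D\exp^{\circ3}(D^{O(N)}).
  \]
\end{Lem}
\begin{proof}
  The left side is the integral over $\theta\in[0,\pi)$ of the number
  of points where $\arg P(y)\equiv\theta\pmod\pi$. These points are
  zeros of $\Im(e^{-i\theta}P(y))$. Unless $P(y)\equiv0$, this function
  vanishes identically for at most one $\theta$. Separate real and
  imaginary parts, replacing $N,A$ by $2N,2^DA$. It then suffices to
  bound the number of zeros of $f:=P(y)\not\equiv0$ when all the data
  are real. We scale $P$ so that its coefficients are at most $1$ in
  modulus.

  Adjoin the coefficients of $v$ and $P$, and a homogenizing variable
  equal to $1$, as new variables with derivative zero. We get a
  polynomial ring $R$ over $\C$ in $M$ variables, where
  $D\le M\le D^{O(N)}$. The system becomes a derivation $\xi$ of $R$,
  and $P$ becomes a form $p_0$. Both $p_0$ and the images of the
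  variables under $\xi$ are forms of degree $D+1$ with coefficients in
  $\{0,1\}$. The form $p_j:=\xi^jp_0$ has degree $1+(j+1)D$, and its
  value along our solution is $f^{(j)}$. Put
  \[
    I_j:=(p_0,\ldots,p_{j-1}),\qquad J_j:=\{q\in R:qp_j\in I_j\},
  \]
  so that $I_{j+1}/I_j\simeq R/J_j$. From $\xi I_j\subset I_{j+1}$ and
  $qp_{j+1}=\xi(qp_j)-(\xi q)p_j$ we get $J_j\subset J_{j+1}$.

  Suppose that a minimal prime $\mathfrak p$ of $J_j$ contains
  $J_{j+s}$. Then $(R/J_i)_{\mathfrak p}$ has finite nonzero length
  for $j\le i\le j+s$. So $(I_{j+s+1}/I_j)_{\mathfrak p}$ has finite
  length greater than $s$. By Fact~\ref{fact:bm}, this is impossible
  for a suitable $s=(2\deg p_j)^{2^{O(M)}}$. For that $s$ we have
  $\dim R/J_{j+s}<\dim R/J_j$, unless already $J_j=R$. After $M+1$
  such steps we reach $J_\mu=R$ with $\mu\le\exp^{\circ2}(O(M^2))$.
  Taking homogeneous parts, we obtain
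  \begin{equation}\label{eq:relation}
    p_\mu=\sum_{j<\mu}a_jp_j,\qquad a_j\text{ a form of degree }(\mu-j)D.
  \end{equation}

  Regard~\eqref{eq:relation} as a linear system for the coefficients
  of the $a_j$. Its entries are integers, and both they and its size
  are at most $\exp^{\circ2}(O(M^2))$. By Cramer's rule there is a
  solution in which the moduli of the coefficients sum to at most
  $K=\exp^{\circ3}(O(M^2))$. Consequently
  \[
    |f^{(\mu)}|\le K\sum_{j<\mu}A^{(\mu-j)D}|f^{(j)}|\quad\text{on }[0,1].
  \]
  Suppose that $f$ has $\mu$ zeros in a closed interval of positive
  length at most $h:=1/(3KA^D)$. By Rolle's theorem,
  $\|f^{(j)}\|\le h^{\mu-j}\|f^{(\mu)}\|$ for $j<\mu$, in the maximum
  norm on that interval. Then
  $\|f^{(\mu)}\|\le\frac12\|f^{(\mu)}\|$, so $f$ vanishes on the
  interval. This is impossible, as $f$ is analytic and $f\not\equiv0$.
  Thus $f$ has at most $\mu\lceil3KA^D\rceil$ zeros.
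\end{proof}

\subsection{Zeros of a Noetherian function on an algebraic curve}

\begin{Prop}\label{prop:curve}
  Let $C$ be the normalization of an irreducible algebraic curve in
  $\C^n$ of degree at most $\delta$. Then $F$ has at most
  $T_4(\delta)$ isolated zeros in the part of $C$ where $|z|_\infty<1$.
\end{Prop}
\begin{proof}
  For each coordinate $z_j$ that is nonconstant on $C$, apply
  Lemma~\ref{lem:ode} to every coordinate $z_i$, viewed as an
  algebraic function of $t=z_j$. Let $\Sigma$ be the union of the
  resulting sets, so that $\#\Sigma\le n^2E$. Put $h:=1/(4n^2E^2)$.
  The radii $r$ for which the circle $|t|=r$ comes within $Eh$ of
  $\Sigma$ form a set of measure at most $1/2$. Choose $r\in(1,2)$
  outside this set, such that no isolated zero of $F$ on $C$ has
  $|z|_\infty=r$.

  Let $U\subset C$ be the set of points with $|z|_\infty<r$ at which
  the germ of $F$ is nonzero. It is open and relatively compact. Its
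  boundary is piecewise analytic and contains no zero of $F$. By the
  argument principle, it suffices to bound $\int_{\partial U}|d\arg F|$.

  Cut the circle $|t|=r$ into $O(1/h)$ arcs of length at most $h$.
  Each nonconstant $z_j$ is an unramified covering of degree at most
  $\delta$ over a neighborhood of the circle. So $\partial U$ is
  covered by $O(\delta/h)=T_1(\delta)$ lifts of these arcs. Let
  $\gamma$ be a lift by $z_j$ that contains a point $p\in\partial U$,
  and put $t_0:=z_j(p)$. Parametrize $C$ near $p$ as $z=u(\tau)$,
  where $z_j=t_0+h\tau$. Then $\gamma$ lies in $|\tau|\le1$, and
  Lemma~\ref{lem:ode}(1) gives $|u(\tau)|_\infty\le2r<4$ for
  $|\tau|\le2$.

  Let $s_i$ and $q_i$ be the order and leading coefficient of the
  equation for $u_i$ in Lemma~\ref{lem:ode}(2). Consider the
  $O(\delta)$ functions
  \[
    \tau,\qquad u_i^{(l)}\quad(0\le l<s_i),\qquad 1/q_i,\qquad
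    \psi_1(u),\ldots,\psi_\ell(u).
  \]
  They satisfy a polynomial system of degree $T_1(\delta)$. Indeed,
  use the equations for the $u_i$, the identity
  $(1/q_i)'=-q_i'(1/q_i)^2$, and the chain rule with~\eqref{eq:chain}.
  By Cauchy's estimates, the coefficients of this system and the
  values of these functions for $|\tau|\le1$ are at most
  $T_2(\delta)$.

  Finally, write the arc as $t=t_1e^{i\omega\theta}$ with
  $0\le\theta\le1$ and $0<\omega\le h$. Passing to the time $\theta$
  multiplies the system by $d\tau/d\theta=i\omega(\tau+t_0/h)$, which
  preserves these estimates. Lemma~\ref{lem:ny}, with $N=O(\delta)$,
  $D=T_1(\delta)$ and $A=T_2(\delta)$, gives
  $\int_\gamma|d\arg F|\le T_4(\delta)$. Summing over $\gamma$
  finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}}

Let $\pi$ run over the coordinate projections $\C^n\to\C^m$. By
Wirtinger's formula \cite[Ch.~3]{Chirka} and a change of variables,
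\[
  \vol(W_F\cap B_1)=\sum_\pi\int_{|w|<1}n_\pi(w)\,dw,
\]
where $n_\pi(w)$ counts the smooth points of $W_F\cap B_1$ over $w$ at
which $\pi|_{W_F}$ is a local isomorphism. (For $m=0$ the right side
is just the number of points.) For almost every $w$, the fiber
$W\cap\pi^{-1}(w)$ is empty or is a curve of degree at most $\delta$.
Fix such a $w$ and a point $p$ counted by $n_\pi(w)$.

Since $W'$ has pure dimension $m+1$, the set $W'\cap\pi^{-1}(w)$ has
positive dimension at $p$. It therefore contains a local branch of the
fiber at $p$. The zeros of $F$ on this branch lie in
$W_F\cap\pi^{-1}(w)$, in which $p$ is isolated. So $p$ comes from an
isolated zero of $F$ on the normalization of one of the at most
$\delta$ components of the fiber. Proposition~\ref{prop:curve} gives
$n_\pi(w)\le\delta T_4(\delta)$, and the theorem follows. \qed

\section{Algebraic points on semi-Noetherian sets}\label{sec:points}

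\subsection{Algebraic points in a small complex ball}

\begin{Prop}\label{prop:induction}
  Let $a\in\Omega$, $\beta\ge2$, $H\ge2S$ and $0<\e\le1$. Let
  $\{F_i\}$ be at most $\beta$ functions of the form $P(x,\phi_a)$
  with $\deg P\le\beta$. There is a collection $\cW$ of irreducible
  varieties in $\C^n$, with number and degrees at most
  $T_{4n}(\beta\e^{1-n})$, having the following property. Every
  $p\in\C^n(k,H)$ with $|p-a|<\rho H^{-\e}/8$ lies on some $W\in\cW$
  such that each $F_i$ vanishing at $p$ vanishes on the germ of $W$ at
  $p$.
\end{Prop}
\begin{proof}
  Let $A$ be the set of these points $p$. We use the coordinate
  $z=(x-a)/\rho$, in which the $F_i$ are polynomials in $z$ and a
  normalized chain, by Lemma~\ref{lem:local}. We construct collections
  $\cW_n,\ldots,\cW_0$, where $\cW_m$ consists of at most $\delta_m$
  irreducible varieties of dimension $m$ and degree at most $\delta_m$,
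  and
  \[
    \delta_n:=\beta\e^{1-n},\qquad\delta_m=T_4(\delta_{m+1}).
  \]

  Start with $\cW_n:=\{\C^n\}$. For $W\in\cW_{m+1}$ put
  $Y_W:=B_1\cap\bigcup_iW_{F_i}$. By Theorem~\ref{thm:volume}, its
  volume is at most $T_4(\delta_{m+1})$. If $m=0$, put the points of
  $Y_W$ in $\cW_0$. If $m\ge1$, let $f$ consist of $m+1$ of the
  original coordinates $x_j$ that are algebraically independent on
  $W$. They are bounded by $S+1\le H$ on $B_1$.
  Proposition~\ref{prop:aux} gives a polynomial $P(f)$ that vanishes
  on $A\cap Y_W$ but not identically on $W$. Its degree is at most
  $T_4(\delta_{m+1})$, because $\e^{-m}\le\delta_n$. Put the
  irreducible components of $W\cap\{P(f)=0\}$ in $\cW_m$. B\'ezout's
  inequality gives the required bounds. In both cases, $A\cap Y_W$ is
  covered by members of $\cW_m$.

  Let $\cW:=\bigcup_m\cW_m$. Given $p\in A$, take $W\in\cW$ of least
  dimension containing $p$. Then either $W=\{p\}$ or $p\notin Y_W$,
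  and in both cases $W$ has the stated property.
\end{proof}

\subsection{Return to the real setting}

We need one standard fact from effective algebraic geometry.

\begin{Fact}\label{fact:strata}
  Let $W\subset\C^n$ be an irreducible variety of degree at most
  $\delta$, where $\delta\ge2$. Then $W\cap\R^n$ is a union of
  $\delta^{O(1)}$ smooth connected semialgebraic sets of complexity
  $\delta^{O(1)}$.
\end{Fact}

Indeed, $W$ is cut out by polynomials of degree at most $\delta$
\cite[Proposition~3]{Heintz}. Summing their squared moduli defines
$W\cap\R^n$ by one real equation of degree at most $2\delta$. One then
stratifies by \cite[Theorem~2]{GV} and takes connected components by
\cite[Theorem~16.13]{BPR}.

\begin{proof}[Proof of Theorem~\ref{thm:main-k}]
  Membership in $X$ is determined on $\Omega$ by the signs of at most
  $\beta$ Noetherian functions $F_i$ of degree at most $\beta$. Put
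  $H_1:=2SH$. Cover $[-S,S]^n$ by $S^{O(1)}H^\e$ real open balls $B$ of
  radius $\rho H_1^{-\e/n}/16$. For each $B$, sort the points
  $a\in\Omega\cap B$ into at most $\nu$ classes according to the
  function $\phi_a|_B$. Choose one point $a$ in each class. Apply
  Proposition~\ref{prop:induction} at $a$ to the continuations of the
  $F_i$, with $H_1$ and $\e/n$ in place of $H$ and $\e$. Decompose the
  real points of all the resulting varieties by
  Fact~\ref{fact:strata}, and call the pieces $Z_\eta$. Their number
  and complexity are as claimed.

  Let $p\in X(k,H)$. Choose a ball $B$ containing $p$, and let $a$
  represent the class of $p$. Then $|p-a|<\rho H_1^{-\e/n}/8$, and
  $\phi=\phi_a$ near $p$. Let $W\ni p$ be the variety given by
  Proposition~\ref{prop:induction}. If $F_i(p)=0$, then $F_i$ vanishes
  on $W$ near $p$. If $F_i(p)\ne0$, then $F_i$ keeps its sign near $p$
  in $\R^n$. Hence the germ of $W\cap\R^n$ at $p$ lies in $X$. So
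  $p\in X(Z_\eta)$ for any piece $Z_\eta$ of $W\cap\R^n$ containing $p$.
\end{proof}

\end{document}
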